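\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\preccurlyeq}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\Gg}{\mathscr{G}}

\title{Stochastic domination of lifts: one-sided conditioning and the optimal loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alice receives independent Bernoulli variables of parameter $q$, one for each column of an array with $h\ge2$ rows. She looks at them all, then writes each one wherever she likes in its column. Bob owns a random array of $0$'s and $1$'s. All we know about it is that every fixed choice of one entry per column dominates independent Bernoulli variables of parameter $p\in(0,1)$. We prove that Bob's array is guaranteed to dominate Alice's stochastically if and only if $q\le p/h$.

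The positive half comes from a general theorem that also strengthens the main theorem of Martineau, Poudevigne-Auboiron and Rax, by replacing their two-sided conditioning with a one-sided one. We then answer their question on equal marginals in the negative, and determine the shapes of arrays for which the answer is positive.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic domination of lifts}
An \textbf{array} is a surjection $\pi:A\to B$ between nonempty countable sets. We call the elements of $A$ \textbf{spots} and the fibres of $\pi$ \textbf{columns}. A \textbf{section} is a map $s:B\to A$ choosing one spot in each column. If $Z$ has law $\rho$ on $[0,\infty]^A$, the \textbf{$s$-marginal} $\rho_s$ is the law of $Z\circ s=(Z_{s(b)})_{b\in B}$.

A probability measure $\mu$ on $[0,\infty]^A$ is a \textbf{lift} if, almost surely, each column has at most one nonzero entry. The law $\nu$ of the column maxima is its \textbf{pushdown}, and we say that $\mu$ is a lift of $\nu$. The positions of the nonzero entries may depend on all the values. We write $\mu\st\rho$ if there is a coupling $(Y,Z)$ of $\mu$ and $\rho$ with $Y\le Z$ coordinatewise, and we put $\beta_p=\mathrm{Bernoulli}(p)^{\otimes B}$.

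When does $\rho$ dominate every lift of $\nu$? Lifting along deterministic sections shows that the following condition is necessary:
\[
\mathbf C:\qquad \nu\st\rho_s\quad\text{for every section }s.
\]
It is not sufficient. Our first theorem says exactly how much it does give.

\begin{theo}\label{sharp}
Let $h\ge2$ be an integer, $p\in(0,1)$ and $q\in[0,1]$. The following are equivalent.
\begin{enumerate}
\item For every array whose columns have at most $h$ spots, and every probability measure $\rho$ on $\{0,1\}^A$ such that $\beta_p\st\rho_s$ for all sections $s$, every lift of $\beta_q$ is dominated by $\rho$.
\item We have $q\le p/h$.
\end{enumerate}
\end{theo}

The positive half holds for an arbitrary law $\nu$ on $[0,\infty]^B$, with $\beta_{p/h}$ replaced by a thinning of $\nu$: see Corollary~\ref{coro:thin}.

\subsection{Earlier work}\label{sec:earlier}
Martineau, Poudevigne-Auboiron and Rax \cite{MPR} introduced this framework in order to compare percolation on a graph and on its quotients. Jiang and Lang \cite{JL} have since applied it to the coexistence of infinite clusters. The main theorem of \cite{MPR}, Theorem~2.3 there, states that a lift $\mu$ is dominated by $\rho$ if some section $\mathfrak s$ satisfies the following two conditions, in which $Z$ has law $\rho$.
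\begin{itemize}
\item[$\mathbf A$:] For every spot $a$, given the entries of \emph{all the other columns}, the law of $Z_{\mathfrak s(\pi(a))}$ is dominated by that of $Z_a$.
\item[$\mathbf B$:] The pushdown of $\mu$ is dominated by $\rho_{\mathfrak s}$.
\end{itemize}
Section~3.2 of \cite{MPR} shows by an example that $\mathbf C$ cannot replace these conditions. It then asks whether they can be replaced by
\[
\mathbf E:\qquad \rho_s=\nu\quad\text{for every section }s,
\]
where $\nu$ is the pushdown of $\mu$. We know of no later progress on either point.

For independent Bernoulli variables, the comparison is essentially McDiarmid's clutter percolation theorem \cite{M80,M81}; see \cite{Ru} for related comparison results. The idea of modifying one column at a time, used in Section~\ref{sec:column}, is McDiarmid's, and it also drives the proof in \cite{MPR}.

\subsection{Other results}
Our main theorem, Theorem~\ref{main}, contains both the theorem of \cite{MPR} and the positive half of Theorem~\ref{sharp}. It also shows that no loss occurs under a one-sided hypothesis. For instance, if the columns can be ordered so that each entry equals $1$ with probability at least $p$ given the \emph{earlier} columns, then every lift of $\beta_p$ is dominated.

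The answer to the question of \cite{MPR} is negative, even for product measures and after an arbitrarily large loss in the parameter.

\begin{theo}\label{equal}
For all $p\in(0,1)$ and $q\in(0,1]$, there are a finite array, a probability measure $\rho$ on $\{0,1\}^A$ with $\rho_s=\beta_p$ for every section $s$, and a lift of $\beta_q$ that is not dominated by $\rho$.

If $p=1/3$ and $q\le 1/3$, the columns can be taken to have at most $Cq^{-3}$ spots, where $C$ is an absolute constant.
\end{theo}

Thus, for columns of size $h$, the loss is still polynomial in $h$ under $\mathbf E$. In contrast with Theorem~\ref{sharp}, we do not determine its exponent, which lies between $1/3$ and $1$.

\subsection*{Structure of the paper}
Section~\ref{sec:main} contains the main theorem and its corollaries. Section~\ref{sec:var} shows that the loss is optimal and studies Condition~$\mathbf E$. Sections~\ref{sec:perco} and~\ref{sec:bk} give short applications to percolation and to the BK inequality, and do not depend on Section~\ref{sec:var}.

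\section{Main theorem}\label{sec:main}

\subsection{Statement}
Let $\rho$ and $\nu$ be probability measures on $[0,\infty]^A$ and $[0,\infty]^B$. For a set $A'\subset A$ that meets every column, consider the following condition.
\begin{itemize}
\item[$\mathbf D(A')$:] There are a total order on $B$ and, on one probability space, variables $X$ of law $\nu$ and $(Z_a)_{a\in A'}$ of law the $A'$-marginal of $\rho$, with the following property. Put
\[
\Gg_b=\sigma\big((Z_c)_{c\in A',\,\pi(c)<b},\ (X_{b'})_{b'>b}\big).
\]
For all $b\in B$, $a\in A'\cap\pi^{-1}(b)$, $t\in[0,\infty]$ and $H\in\Gg_b$, we have
\begin{equation}\label{eq:D}
\Pp(H\cap\{X_b\ge t\})\le\Pp(H\cap\{Z_a\ge t\}).
\end{equation}
\end{itemize}

Suppose that each column $\pi^{-1}(b)$ is partitioned into a finite number $r_b$ of nonempty \textbf{blocks}. A \textbf{selection} is a subset of $A$ made of one block from each column. The \textbf{thinning} $\nu^{(r)}$ is the law of $\varepsilon X=(\varepsilon_bX_b)_{b\in B}$. Here $X$ has law $\nu$, the $\varepsilon_b$ are Bernoulli variables of parameters $1/r_b$, independent of each other and of $X$, and $0\cdot\infty=0$.

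\begin{theo}\label{main}
Assume that $\mathbf D(A')$ holds for every selection $A'$; the order and the coupling may depend on $A'$. Then every lift whose pushdown is dominated by $\nu^{(r)}$ is dominated by $\rho$.
\end{theo}

With one block per column, there is no thinning and the hypothesis is $\mathbf D(A)$. This case already contains \cite[Theorem~2.3]{MPR}. Indeed, take $X=Z\circ\mathfrak s$ and any order. Then $\Gg_b$ is generated by entries outside column $b$, so $\mathbf A$ implies \eqref{eq:D}, while $\mathbf B$ is our assumption on the pushdown. Another choice of $X$ gives a hypothesis that involves only the past.

\begin{coro}\label{coro:seq}
Let $B$ be totally ordered, let $Z$ have law $\rho$, and let $(\nu_b)_{b\in B}$ be probability measures on $[0,\infty]$. Assume that, for every spot $a$, the conditional law of $Z_a$ given $(Z_c)_{\pi(c)<\pi(a)}$ almost surely dominates $\nu_{\pi(a)}$. Then every lift whose pushdown is dominated by $\bigotimes_b\nu_b$ is dominated by $\rho$.
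\end{coro}

\begin{exam}
Let $B=\mathbb Z$ and let $(v_b)$ be independent fair bits. Give column $b$ the two entries $v_b$ and $v_b+v_{b-1}\bmod 2$. Each entry is a fair bit given the earlier columns, so every lift of $\beta_{1/2}$ is dominated. However, column $b$ is a function of columns $b-1$ and $b+1$, and it takes both values $(0,1)$ and $(1,0)$. Hence $\mathbf A$ fails for every section.
\end{exam}

At the other extreme, with one block per spot, the hypothesis reduces to the necessary condition $\mathbf C$.

\begin{coro}\label{coro:thin}
Assume that each column has a finite number $r_b$ of spots, and that $\nu\st\rho_s$ for every section $s$. Then every lift whose pushdown is dominated by $\nu^{(r)}$ is dominated by $\rho$.
\end{coro}

We prove Theorem~\ref{main} by comparing probabilities of increasing events. Section~\ref{sec:finite} reduces the problem to events with finitely many witnesses, and Section~\ref{sec:column} treats one selection. Section~\ref{sec:average} averages over selections. For this it applies the result of Section~\ref{sec:column} a second time, to the array of blocks.

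\subsection{Reduction to finitely many witnesses}\label{sec:finite}
A \textbf{simple set} is a set
\[
F=\{z\in[0,\infty]^A:\ z\ge y\text{ for some }y\in\mathcal W\},
\]
given together with a finite list $\mathcal W$ of finitely supported configurations, its \textbf{witnesses}. We use Strassen's theorem \cite{S} in the following form: on a finite partially ordered set, $\mu\st\rho$ if and only if $\mu(P)\le\rho(P)$ for every increasing subset $P$.

\begin{lemm}\label{lem:simple}
If $\mu(F)\le\rho(F)$ for every simple set $F$, then $\mu\st\rho$.
\end{lemm}

\begin{proof}
We discretise as in \cite[Section~2.4]{MPR}. Enumerate $A$. Let $g_n$ round the first $n$ coordinates down to $\{0,2^{-n},2\cdot2^{-n},\dots,n\}$ and set the others to $0$. The range of $g_n$ is finite, and the preimage of an increasing subset $P$ of this range is the simple set with witnesses $P$. So the images of $\mu$ and $\rho$ under $g_n$ admit a monotone coupling. By compactness, these couplings have a weak limit point. It is carried by the closed set $\{(y,z):y\le z\}$, and its marginals are $\mu$ and $\rho$ because $g_n(z)\to z$ for every $z$.
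\end{proof}

A witness $y$ is \textbf{thin} if it has at most one nonzero entry per column. We write $\bar y\in[0,\infty]^B$ for its column maxima. For $A'\subset A$, put
\[
F_{A'}=\{x\in[0,\infty]^B:\ x\ge\bar y\text{ for some thin witness $y$ supported in }A'\},\qquad F\dn=F_A.
\]
These sets are increasing. A configuration with at most one nonzero entry per column can only lie above thin witnesses. Therefore, if $\mu$ is a lift with pushdown $\bar\mu$, then
\begin{equation}\label{eq:lift}
\mu(F)\le\bar\mu(F\dn).
\end{equation}
Conversely, every $\nu$ has a lift $\mu$ with $\mu(F)=\nu(F\dn)$. To build it, when $x\in F\dn$, write $x$ along a section containing the support of the first thin witness $y$ with $\bar y\le x$. Otherwise use a fixed section.

\subsection{One column at a time}\label{sec:column}

\begin{prop}\label{prop:hybrid}
If $\mathbf D(A')$ holds, then $\nu(F_{A'})\le\rho(F)$ for every simple set $F$.
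\end{prop}

\begin{proof}
Take $X$, $Z$ and the order from $\mathbf D(A')$. Keep only the thin witnesses supported in $A'$, and let $b_1<\dots<b_n$ be the columns that they meet. For $0\le j\le n$, say that $y$ is \emph{realised at stage $j$} if every spot $a$ in its support satisfies
\[
Z_a\ge y_a\ \text{ if }\pi(a)\in\{b_1,\dots,b_j\},\qquad X_{\pi(a)}\ge y_a\ \text{ otherwise}.
\]
Let $E_j$ be the event that some witness is realised at stage $j$. Then $\Pp(E_0)=\nu(F_{A'})$ and $\Pp(E_n)\le\rho(F)$. It remains to prove that $\Pp(E_{j-1})\le\Pp(E_j)$ for $1\le j\le n$.

Put $b=b_j$. The requirements outside column $b$ are the same at stages $j-1$ and $j$. Call a witness \emph{alive} if it meets these requirements. The set of alive witnesses is $\Gg_b$-measurable and takes finitely many values. Let $H$ be the event that it equals a given set $\mathcal V$.

If $\mathcal V$ is empty, neither $E_{j-1}$ nor $E_j$ occurs on $H$. If some element of $\mathcal V$ vanishes on column $b$, both occur on $H$. Otherwise each element of $\mathcal V$ has exactly one nonzero entry in column $b$. Let $t$ be the smallest of these entries, and let $a$ be a spot where it is attained. Then
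\[
H\cap E_{j-1}=H\cap\{X_b\ge t\}\qquad\text{and}\qquad H\cap E_j\supset H\cap\{Z_a\ge t\}.
\]
By \eqref{eq:D}, we get $\Pp(H\cap E_{j-1})\le\Pp(H\cap E_j)$ in this case too. Summing over $\mathcal V$ ends the proof.
\end{proof}

\subsection{From one selection to the general case}\label{sec:average}
Let $\mathcal A$ be a random selection whose blocks are chosen uniformly and independently. Let $\varepsilon$ be as in the definition of the thinning, and independent of $\mathcal A$.

\begin{lemm}\label{lem:average}
For every simple set $F$ and every $x\in[0,\infty]^B$, we have $\Pp(\varepsilon x\in F\dn)\le\Pp(x\in F_{\mathcal A})$.
\end{lemm}

\begin{proof}
Let $\hat A$ be the set of blocks, viewed as an array over $B$. For a block $C$, put $\hat Z_C=\one_{C\subset\mathcal A}$. The pair $(\varepsilon,\hat Z)$ satisfies $\mathbf D(\hat A)$ for any order. Indeed, if $C$ lies in column $b$, then $\varepsilon_b$ and $\hat Z_C$ are both Bernoulli variables of parameter $1/r_b$ that are independent of $\Gg_b$.

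To each thin witness $y$ of $F$ with $\bar y\le x$, associate the indicator of the set of blocks that meet its support. These indicators are the witnesses, all thin, of a simple set $\hat F\subset[0,\infty]^{\hat A}$. By construction,
\[
\hat Z\in\hat F\iff x\in F_{\mathcal A},\qquad\qquad \varepsilon\in\hat F\dn\iff\varepsilon x\in F\dn.
\]
Proposition~\ref{prop:hybrid}, applied to the array of blocks, gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be simple. The set $F_{\mathcal A}$ depends on finitely many choices of blocks. Integrate Lemma~\ref{lem:average} with respect to $\nu$, then apply Proposition~\ref{prop:hybrid} to each selection. This gives
\begin{equation}\label{eq:main}
\nu^{(r)}(F\dn)\le\mathbb E\big[\nu(F_{\mathcal A})\big]\le\rho(F).
\end{equation}
If $\mu$ is a lift with pushdown $\bar\mu\st\nu^{(r)}$, then \eqref{eq:lift} gives $\mu(F)\le\bar\mu(F\dn)\le\nu^{(r)}(F\dn)\le\rho(F)$. Lemma~\ref{lem:simple} concludes.
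\end{proof}

\subsection{Proofs of the corollaries}
For Corollary~\ref{coro:seq}, use one block per column, and take $X$ of law $\bigotimes_b\nu_b$ independent of $Z$. Given $\Gg_b$, the variable $X_b$ has law $\nu_b$. For $a$ in column $b$, the law of $Z_a$ given $\Gg_b$ is its law given the earlier columns. So \eqref{eq:D} holds.

For Corollary~\ref{coro:thin}, use one block per spot. A selection is then the image of a section $s$, and a monotone coupling of $\nu$ and $\rho_s$ satisfies \eqref{eq:D} for every event $H$.

Finally, the implication $(2)\Rightarrow(1)$ of Theorem~\ref{sharp} is Corollary~\ref{coro:thin} for $\nu=\beta_p$. Indeed, $\nu^{(r)}=\bigotimes_b\mathrm{Bernoulli}(p/r_b)$ dominates $\beta_q$ when $q\le p/h$. \qed

\section{Variations on Theorem~\ref{main}}\label{sec:var}

Each counterexample below consists of a measure $\rho$ and a simple set $F$ with $\nu(F\dn)>\rho(F)$. By the observation following \eqref{eq:lift}, some lift of $\nu$ is then not dominated by $\rho$. We identify $\{0,1\}$-valued configurations with sets, and call an entry \textbf{open} when it equals $1$.

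\subsection{The loss is optimal}
We prove the implication $(1)\Rightarrow(2)$ of Theorem~\ref{sharp}. Fix $q>p/h$. We start from a tree in which each section sees only one witness. We then take so many copies of it that $\rho$ can destroy the witnesses of one copy without any section noticing.

\subsubsection*{The tree}
Consider the complete $h$-ary tree of depth $L$. Let $A_0$ be its set of edges and $B_0$ its set of non-leaf vertices. The column of a vertex consists of the $h$ edges leading to its children. Let $F_0$ have as witnesses the paths from the root to a leaf. Every section contains exactly one such path, and this path uses $L$ columns.

The probability $u_L=\beta_q(F_0\dn)$ is that of a path of $L$ open vertices descending from the root. It satisfies
\[
u_0=1,\qquad u_L=q\big(1-(1-u_{L-1})^h\big).
\]
The sequence $(u_L)$ is positive and nonincreasing. Either it has a positive limit, or $u_L/u_{L-1}\to hq>p$. Since $p<1$, in both cases we can fix $L\ge1$ with $u_L>p^L$.

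\subsubsection*{The measure}
Put $K=\{0,1\}^{A_0}\setminus F_0$ and $c=(1-p)^{|B_0|}$. Fix $m\ge2$ so large that
\begin{equation}\label{eq:m}
(1-c)^{m-1}\le\frac1{m|K|}.
\end{equation}
Our array is the disjoint union of $m$ copies of $A_0\to B_0$, and $F=F_0^m$. For $1\le i\le m$ and $z\in K$, let $\omega(i,z)$ be the configuration equal to $z$ on copy $i$ and to $1$ elsewhere. Under $\rho$, all entries equal $1$ with probability $p^{Lm}$. Otherwise, the configuration is $\omega(i,z)$ for a uniformly chosen pair $(i,z)$. Thus
\[
\rho(F)=p^{Lm}<u_L^m=\beta_q(F\dn).
\]

\subsubsection*{Checking Condition $\mathbf C$}
Fix a section $s=(s_1,\dots,s_m)$ and a decreasing set $V\subsetneq\{0,1\}^B$. By Strassen's theorem, it suffices to prove that $\rho_s(V)\le\beta_p(V)$. Let $I$ be the set of pairs $(i,z)$ with $\omega(i,z)\circ s\in V$. The constant configuration $1$ is not in $V$, so
\[
\rho_s(V)=(1-p^{Lm})\,\frac{|I|}{m|K|}.
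\]
Moreover, if $(i,z)\in I$, then $V$ contains every $x$ whose restriction $x^{(i)}$ to copy $i$ satisfies $x^{(i)}\le z\circ s_i$.

Suppose first that $I$ contains all pairs. Let $x$ vanish on one of the $Lm$ columns used by the paths of $s_1,\dots,s_m$, say in copy $i$. Write $x^{(i)}$ along $s_i$ and put zeros elsewhere. This produces some $z\in K$ with $z\circ s_i=x^{(i)}$, so $x\in V$. Hence $\beta_p(V)\ge1-p^{Lm}=\rho_s(V)$.

Suppose now that $I$ misses a pair, and let $j$ be the number of indices $i$ that appear in $I$. The set $V$ contains every $x$ that vanishes identically on one of these $j$ copies. Hence
\[
\beta_p(V)\ge\varphi(j):=1-(1-c)^j.
\]
If $j=m$, then $\rho_s(V)\le1-\frac1{m|K|}\le\varphi(m)$ by \eqref{eq:m}. If $j<m$, then $\rho_s(V)\le j/m\le\varphi(j)$. Indeed, the function $j\mapsto\varphi(j)-j/m$ is concave, vanishes at $0$, and is nonnegative at $m-1$ by \eqref{eq:m}. This completes the proof of Theorem~\ref{sharp}. \qed

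\begin{rema}
The failure can be made as pronounced as one wishes, both here and in Theorem~\ref{equal}. Suppose that $\mu(F)>\rho(F)$, and place $N$ independent copies side by side. This preserves the column sizes and the hypotheses on the marginals. Consider the increasing event that at least $N(\mu(F)+\rho(F))/2$ copies lie in $F$. As $N\to\infty$, its probability tends to $1$ for the lift and to $0$ for $\rho^{\otimes N}$.
\end{rema}

\subsection{Equal marginals: the shapes for which they suffice}
Call a column \textbf{tall} if it has at least two spots.

\begin{prop}\label{prop:shape}
Fix an array, and consider the statement: ``if $\rho_s=\nu$ for every section $s$, then $\rho$ dominates every lift of $\nu$''.
\begin{enumerate}
\item It holds for all $\rho$ on $[0,\infty]^A$ if and only if at most one column is tall.
\item It holds for all $\rho$ on $\{0,1\}^A$ if and only if at most two columns are tall.
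\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ have law $\rho$. If at most one column is tall, take $X=Z\circ s$ for any section $s$. In a column that is not tall, \eqref{eq:D} is trivial. For $a$ in the tall column, the joint law of $Z_a$ and the other columns does not depend on $a$. So $\mathbf D(A)$ holds, and Theorem~\ref{main} applies.

Next, suppose that two columns are tall and that the entries lie in $\{0,1\}$. Let $F$ be simple; we may take its witnesses to be $\{0,1\}$-valued. Let $W$ list the entries of the finitely many non-tall columns that the witnesses meet, and fix a value $w$ of $W$. The slice of $F\dn$ at $w$ is an increasing subset of $\{0,1\}^2$, so its minimal elements have disjoint supports. For each minimal element $e$, choose a thin witness $y$ with $\bar y\le(w,e)$. These witnesses use different tall columns, so a single section $s$ contains them all. Hence
\[
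\Pp(W=w,\ Z\in F)\ge\Pp(W=w,\ Z\circ s\in F\dn)=\nu(\{W=w\}\cap F\dn).
\]
Sum over $w$, then use \eqref{eq:lift} and Lemma~\ref{lem:simple}.

For the converses, we give two small counterexamples. They extend to larger arrays by repeating entries within a column and filling additional columns with zeros.

\emph{Two columns and three values.} Let $u$ and $v$ be independent and uniform on $\{0,1,2\}$. Computing modulo $3$, put
\[
Z=\begin{bmatrix}u&v\\ u+v-1&u-v\end{bmatrix},\qquad\text{with witnesses}\quad
\begin{bmatrix}2&0\\0&0\end{bmatrix},\ \begin{bmatrix}0&2\\0&0\end{bmatrix},\ \begin{bmatrix}0&0\\1&1\end{bmatrix}.
\]
Every section marginal is uniform on $\{0,1,2\}^2$. If $u,v\in\{0,1\}$, then $u=v$ or $u+v=1$, so the bottom row contains a zero. Thus $\rho(F)=5/9$, whereas $\nu(F\dn)=6/9$.

\emph{Three columns and two values.} Let $e_1,e_2,e_3,\xi$ be independent fair bits. Computing modulo $2$, put
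\[
Z=\begin{bmatrix}e_1&e_2&e_3\\ e_3+\xi&e_1+\xi&e_2+\xi\end{bmatrix}.
\]
Three entries taken from distinct columns are linearly independent forms in these bits, so every section marginal is $\beta_{1/2}$. Take as witnesses the three pairs of spots carrying $e_i$ and $e_i+\xi$. Then $F\dn$ is the event that at least two columns are open, and it has probability $1/2$. On the other hand, $Z\in F$ if and only if $\xi=0$ and some $e_i$ equals $1$. Thus $\rho(F)=7/16$.
\end{proof}

\subsection{Equal marginals: no constant loss suffices}
We now prove Theorem~\ref{equal}. In both constructions, each column carries a hidden variable. A section cannot detect these variables, but there is a value of them that closes every witness. The mechanism is borrowed from no-signalling boxes \cite{PR}.

We use two Chernoff bounds for a binomial variable $N$, namely $\Pp(N\le\mathbb EN/2)\le e^{-\mathbb EN/8}$, and $\Pp(N\ge t)\le2^{-t}$ for $t\ge6\,\mathbb EN$.

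\subsubsection*{Arbitrary parameters}
Let $B=\{1,\dots,n\}$ and $k=\lceil qn/2\rceil$. The spots are the pairs $(R,b)$ with $R\subset B$, $|R|=k$ and $b\in R$, and $\pi(R,b)=b$. The spots with a given $R$ form a \emph{row}, and the rows are the witnesses of $F$. Thus $F\dn$ is the event that at least $k$ columns are open, and
\begin{equation}\label{eq:base}
1-\beta_q(F\dn)\le e^{-qn/8}.
\end{equation}

Put $M=k(1-p)/p$. Let $(\xi_b)_{b\in B}$ be independent, with $\xi_b=M$ with probability $1/(M+1)$ and $\xi_b=-1$ otherwise. Then $\mathbb E\xi_b=0$. Given $\xi$, let the rows be independent, and let the open subset of row $R$ have law
\[
P_{R,\xi}=\mathrm{Bernoulli}(p)^{\otimes R}+\frac{p^k}{k}\sum_{b\in R}\xi_b\,\big(\delta_R-\delta_{R\setminus\{b\}}\big).
\]
This is a probability measure. Its total mass is $1$, and the only modified masses are
\[
P_{R,\xi}(R)=p^k\Big(1+\frac1k\sum_{b\in R}\xi_b\Big)\ge0,\qquad
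P_{R,\xi}(R\setminus\{b\})=p^{k-1}(1-p)-\frac{p^k\xi_b}{k}\ge0.
\]
Let $\rho$ be the resulting law on $\{0,1\}^A$.

For $J\subset R$ and $b\notin J$, the $J$-marginal of $\delta_R-\delta_{R\setminus\{b\}}$ is zero. So the $J$-marginal of $P_{R,\xi}$ depends only on $(\xi_b)_{b\in J}$, and its expectation is $\mathrm{Bernoulli}(p)^{\otimes J}$. A section $s$ partitions $B$ into the sets $J_R=\{b:s(b)=(R,b)\}$. Given $\xi$, the law of $Z\circ s$ is the product of the $J_R$-marginals of the measures $P_{R,\xi}$. These factors depend on disjoint sets of hidden variables, so taking expectations gives $\rho_s=\beta_p$.

If every $\xi_b$ equals $-1$, then no row is fully open. Therefore
\[
1-\rho(F)\ge\Big(\frac M{M+1}\Big)^n\ge e^{-n/M}\ge\exp\Big(-\frac{2p}{(1-p)q}\Big).
\]
Comparing with \eqref{eq:base}, we get $\beta_q(F\dn)>\rho(F)$ as soon as $n>16p/((1-p)q^2)$. This proves the first part of Theorem~\ref{equal}.

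\subsubsection*{Columns of polynomial size}
Now let $p=1/3$ and $q\le1/3$. Put $k=\lceil8/q\rceil\le9/q$ and $n=\lceil6k/q\rceil\le7k/q$.

\begin{lemm}\label{lem:graph}
There is a graph on $n$ vertices, with all degrees at most $210/q$, in which site percolation of parameter $q$ contains an open self-avoiding path with $k$ vertices with probability at least $1-4e^{-6/q}$.
\end{lemm}

\begin{proof}
We use the depth-first search argument of \cite{BKS}. Suppose that a graph on $3k$ vertices has no path with $k$ vertices. During the search, the stack is a path, so it has fewer than $k$ vertices. When exactly $k$ vertices are finished, at least $k$ are therefore unvisited. No edge joins a finished vertex to an unvisited one. So the graph has two disjoint $k$-sets with no edge between them.

Now include each possible edge on $n$ vertices independently with probability $5/k$, and percolate. Fewer than $3k$ vertices are open with probability at most $e^{-3k/4}$. Otherwise, the first $3k$ open vertices contain two such $k$-sets with probability at most $3^{3k}e^{-5k}\le e^{-3k/4}$. The averaged probability of failure is thus at most $2e^{-3k/4}\le2e^{-6/q}$. By Markov's inequality, the random graph has the required percolation property with probability at least $1/2$.

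Each degree has mean at most $35/q$. So some degree exceeds $210/q$ with probability at most $63q^{-2}\,2^{-210/q}<1/2$.
\end{proof}

Fix such a graph, and let $B$ be its set of non-isolated vertices. The spots of column $b$ are the tuples $(i,u,b,v)$, where $1\le i\le k$ and $u,v$ are neighbours of $b$. We call $i$ the \emph{position} of the spot. Each column has at most $9\cdot210^2\,q^{-3}$ spots. To each self-avoiding path $b_1,\dots,b_k$, associate the witness
\[
\{(i,b_{i-1},b_i,b_{i+1}):1\le i\le k\},\qquad\text{where }b_0=b_2\text{ and }b_{k+1}=b_{k-1}.
\]
By Lemma~\ref{lem:graph}, the resulting simple set satisfies $1-\beta_q(F\dn)\le4e^{-6/q}$.

For $1\le i<k$ and each oriented edge $(b,v)$, let $\lambda_i(b,v)$ be a uniform label in $\{0,1,2\}$. Put $\lambda_0\equiv0$ and $\lambda_k\equiv1$. Define $\delta\in(0,1/2)$ by $(1-2\delta)^k=1/3$. For each $b$, let $\tau_b$ be the transposition of $0$ and $1$ with probability $\delta$, and the identity of $\{0,1,2\}$ otherwise. All these variables are independent. Let $\rho$ be the law of the configuration in which
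\[
(i,u,b,v)\text{ is open}\iff\lambda_i(b,v)=\tau_b\big(\lambda_{i-1}(u,b)\big).
\]
We call $\lambda_{i-1}(u,b)$ and $\lambda_i(b,v)$ the left and right labels of this spot.

Let $T$ be a set with at most one spot per column. We claim that $T$ is fully open with probability $3^{-|T|}$. By inclusion--exclusion, this gives $\rho_s=\beta_{1/3}$ for every section $s$.

A random label $\lambda_i(b,v)$ is a right label only in column $b$, and a left label only in column $v$. Link two spots of $T$ when they share a random label. This splits $T$ into chains with consecutive positions. Distinct chains involve distinct random labels and distinct permutations, so they are independent. It is therefore enough to treat a single chain, with $j$ spots.

If the chain avoids position $k$, condition on the permutations and read it from left to right. Each spot has a fresh right label, exactly one value of which opens it. So the probability is $3^{-j}$. If the chain avoids position $1$, read it from right to left instead.

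In the remaining case, $j=k$. The chain is then open if and only if its $k-1$ random labels take the values forced from the left, and an odd number of its $k$ permutations are transpositions. This has probability
\[
3^{-(k-1)}\cdot\frac{1-(1-2\delta)^k}{2}=3^{-k},
\]
and the claim follows.

If every $\tau_b$ is the identity, no witness is open, since $\lambda_0\ne\lambda_k$. Therefore
\[
1-\rho(F)\ge(1-\delta)^n\ge(1-2\delta)^{n/2}=3^{-n/(2k)}\ge e^{-4/q}>4e^{-6/q}.
\]
Hence $\beta_q(F\dn)>\rho(F)$, which completes the proof of Theorem~\ref{equal}. \qed

\subsection{A question}
Let $\theta(h)$ be the supremum of the numbers $\theta\in[0,1]$ with the following property. Whenever the columns have at most $h$ spots and $\rho_s=\nu$ for all $s$, the measure $\rho$ dominates every lift of the law obtained from $\nu$ by keeping each coordinate independently with probability $\theta$. Corollary~\ref{coro:thin} and Theorem~\ref{equal} give
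\[
h^{-1}\le\theta(h)\le C'h^{-1/3}
\]
for an absolute constant $C'$. Under $\mathbf C$ instead of $\mathbf E$, the corresponding constant is exactly $1/h$.

\begin{ques}
What is the order of magnitude of $\theta(h)$?
\end{ques}

\section{Application to percolation}\label{sec:perco}

Let $\mathscr L$ and $\mathscr S$ be countable locally finite graphs. A surjection $\pi$ between their vertex sets is a \textbf{fibration} if, for every vertex $x$ of $\mathscr L$, each neighbour of $\pi(x)$ is the image of a neighbour of $x$. Benjamini and Schramm \cite{BS} compared Bernoulli percolation on such graphs, and \cite[Section~4.3]{MPR} extends the comparison to independent fibres and to measures satisfying $\mathbf A$. The next statement needs neither assumption.

\begin{prop}
Let $\pi$ be a fibration from $\mathscr L$ to $\mathscr S$, and consider a random set of open vertices of $\mathscr L$. Assume one of the following.
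\begin{enumerate}
\item The fibres can be totally ordered so that each vertex is open with conditional probability at least $p$, given the earlier fibres.
\item The fibres have at most $h$ vertices, $hp\le1$, and every section marginal dominates $\beta_{hp}$.
\end{enumerate}
Then the probability that a vertex $x$ lies in an infinite open cluster is at least the corresponding probability for $\pi(x)$ in site percolation of parameter $p$ on $\mathscr S$.
\end{prop}

\begin{proof}
Let $F$ have as witnesses the self-avoiding paths of length $n$ from $x$. Every self-avoiding path of length $n$ from $\pi(x)$ is the projection of a thin witness. So $F\dn$ contains the event that one of these paths is open. In both cases, the proofs of the corollaries show that \eqref{eq:main} applies and yields $\beta_p(F\dn)\le\rho(F)$. Let $n\to\infty$.
\end{proof}

\section{Application to the BK inequality}\label{sec:bk}

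For increasing sets $\mathcal E_1,\mathcal E_2\subset\{0,1\}^n$, let $\mathcal E_1\circ\mathcal E_2$ be the set of configurations that contain two disjoint sets, one in $\mathcal E_1$ and one in $\mathcal E_2$. Put $\nu=\bigotimes_i\mathrm{Bernoulli}(p_i)$. The BK inequality \cite{BK} states that $\nu(\mathcal E_1\circ\mathcal E_2)\le\nu(\mathcal E_1)\nu(\mathcal E_2)$. Proposition~5.2 of \cite{MPR} lets the two copies on the right-hand side be correlated coordinate by coordinate. Independence between coordinates can be dropped as well.

\begin{prop}
Let $(\omega^1,\omega^2)$ be a random pair of elements of $\{0,1\}^n$. Assume that, for all $i$ and $j$, we have $\Pp\big(\omega_i^j=1\mid(\omega^1_l,\omega^2_l)_{l<i}\big)\ge p_i$ almost surely. Then
\[
\nu(\mathcal E_1\circ\mathcal E_2)\le\Pp(\omega^1\in\mathcal E_1,\ \omega^2\in\mathcal E_2).
\]
\end{prop}

\begin{proof}
Use the array with $n$ columns of two spots, and take the elements of $\mathcal E_1\times\mathcal E_2$ as witnesses. The thin witnesses are the disjoint pairs, so $F\dn\cap\{0,1\}^n=\mathcal E_1\circ\mathcal E_2$. Condition $\mathbf D(A)$ holds as in the proof of Corollary~\ref{coro:seq}, and Proposition~\ref{prop:hybrid} concludes.
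\end{proof}

\end{document}
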